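\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A Square-Root Threshold for the Reduced Density\\ Matrix Hierarchy of the Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the reduced density matrix (or sum-of-squares) hierarchy of lower bounds for the ground state energy of $N$ bosons at fixed density $\rho$. For the Bose-Hubbard model, we prove that level $k$ yields the exact energy density if $k\gg\sqrt N$, and that it yields no more than level two if $k\ll\sqrt N$. The level-two bound is $O(\rho^3)$ as $\rho\to0$, so in two or more dimensions it misses the leading order of the energy. For the three dimensional gas in the continuum, levels $k\ll\sqrt N$ give at most $O(\rho^{13/6})$ in place of $4\pi\mathfrak a\rho^2$.
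\end{abstract}

\section{Introduction}\label{sec:intro}

Let $N$ bosons move on the discrete torus $\Lambda_L=(\bZ/L\bZ)^d$ and repel each other with strength $U>0$ when they occupy the same site. Their energy is described by the Bose-Hubbard Hamiltonian
\begin{equation}\label{eq:H}
H=\sum_{\langle x,y\rangle}(a_x-a_y)^*(a_x-a_y)+\frac U2\sum_{x\in\Lambda_L}a_x^*a_x^*a_xa_x ,
\end{equation}
where the first sum runs over nearest neighbour bonds and $[a_x,a_y^*]=\delta_{xy}$. We write $\cN=\sum_xa_x^*a_x$, and $E(N,L)$ for the lowest eigenvalue of $H$ in the sector $\cN=N$. All limits below are taken along a sequence with $N,L\to\infty$ and $N/L^d\to\rho>0$. The limit of $E(N,L)/L^d$ is denoted by $e(\rho)$.

\smallskip

Trial states bound $E(N,L)$ from above. A systematic way to bound it from below goes back to Coleman \cite{C} and to Garrod and Percus \cite{GP}. One minimizes the energy over all reduced density matrices that pass a given list of positivity tests, whether or not they come from a wave function. This paper determines how long the list must be for the bound to be accurate in a large Bose gas.

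\smallskip

Let $\cP_k$ be the space of polynomials of degree at most $k$ in the operators $a_x,a_x^*$. A polynomial $A$ has \emph{charge} $s$ if $[\cN,A]=sA$. A linear functional is \emph{gauge invariant} if it vanishes on polynomials of non-zero charge. A \emph{pseudo-state of level $k$} is a gauge invariant linear functional $\omega$ on $\cP_{2k}$ with
\begin{equation}\label{eq:pos}
\omega(1)=1,\qquad \omega(A^*A)\ge0\quad\text{for all }A\in\cP_k .
\end{equation}
It has \emph{$N$ particles} if, in addition,
\begin{equation}\label{eq:N}
\omega\big(X(\cN-N)\big)=0\quad\text{for all }X\in\cP_{2k-2}.
\end{equation}
For $k\ge2$, we set
\begin{equation}\label{eq:Ek}
E_k(N,L)=\inf\big\{\omega(H):\ \omega\text{ is a pseudo-state of level $k$ with $N$ particles}\big\}.
\end{equation}
This is a semidefinite program. At level two, \eqref{eq:pos} consists of the conditions $P$, $Q$ and $G$ of \cite{C,GP}. At level $k$, it is the $k$-positivity condition of \cite{ME}; see also \cite{PNA}. We have $0\le E_2\le E_3\le\dots\le E$, and $E_k=E$ as soon as $k\ge N$. The number $E_k$ also limits what can be proved by completing squares: an identity
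\begin{equation}\label{eq:sos}
H-\lambda=\sum_iA_i^*A_i+X(\cN-N)+(\cN-N)X^*
\end{equation}
with $A_i\in\cP_k$ and $X\in\cP_{2k-2}$ can only hold if $\lambda\le E_k(N,L)$.

\smallskip

Our main result shows that, in the thermodynamic limit, all progress of the hierarchy takes place at levels of order $\sqrt N$.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $U>0$ and $\rho>0$.
\begin{enumerate}
\item[i)] The limit $e_2(\rho)=\lim E_2(N,L)/L^d$ exists. For every $\eps>0$ there is $c>0$ such that, for large $N$,
\begin{equation}\label{eq:low}
\big|L^{-d}E_k(N,L)-e_2(\rho)\big|\le\eps\qquad\text{for all }2\le k\le c\sqrt N .
\end{equation}
\item[ii)] For every $\eps>0$ there is $C>0$ such that, for large $N$,
\begin{equation}\label{eq:high}
\big|L^{-d}E_k(N,L)-e(\rho)\big|\le\eps\qquad\text{for all }k\ge C\sqrt N .
\end{equation}
\item[iii)] There is $c_0>0$, depending only on $d$ and $U$, such that for all $\rho\le1/40$
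\begin{equation}\label{eq:gap}
e_2(\rho)\le72\,d\,\rho^3,\qquad e(\rho)\ge c_0\,\rho^{2+1/d}.
\end{equation}
\end{enumerate}
\end{theorem}

If $d\ge2$, then \eqref{eq:gap} gives $e_2(\rho)/e(\rho)\to0$ as $\rho\to0$. At low density, a level of order $\sqrt N$ is therefore both necessary and sufficient to obtain, say, half of the ground state energy. The lower bound in \eqref{eq:gap} is crude and only serves this comparison. For $d=3$, the energy $e(\rho)$ is of order $\rho^2$, with a constant computed in \cite{MNW}. The two limits can differ for $d=1$ as well. At the end of Section \ref{sec:proof} we check that $e_2(3/2)<e(3/2)$ whenever $U>24d$.

\smallskip

The failure at low density also occurs in the continuum. Consider the operator $\sum_i-\Delta_{x_i}+\sum_{i<j}V(x_i-x_j)$ for $N$ bosons on the torus $(\bR/L\bZ)^3$. Let $E_k^V(N,L)$ be the corresponding infimum \eqref{eq:Ek}; the precise definition is \eqref{eq:EkV} below.

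\begin{theorem}\label{thm:cont}
Let $V\in L^1(\bR^3)$ be non-negative, radial and of compact support. There are $C,\rho_0>0$ with the following property. For every $\rho\in(0,\rho_0)$ there is $c>0$ such that, for large $N$,
\begin{equation}\label{eq:cont}
L^{-3}E_k^V(N,L)\le C\rho^{13/6}\qquad\text{for all }2\le k\le c\sqrt N .
\end{equation}
\end{theorem}

By the results of Dyson \cite{D} and of Lieb and Yngvason \cite{LY}, the true energy density is $4\pi\mathfrak a\rho^2(1+o(1))$ as $\rho\to0$, where $\mathfrak a$ is the scattering length of $V$. Hence no certificate of the form \eqref{eq:sos} with degree $o(\sqrt N)$ proves the Lieb-Yngvason bound, or any fixed fraction of it.

\smallskip

The method has been applied to bosons in \cite{GM,KQM}, and it was formulated for lattice models of either statistics in \cite{BH,BP}. The closest rigorous result is due to Navascu\'es, Garc\'ia-S\'aez, Ac\'in, Pironio and Plenio \cite{NGAPP}. They showed that, \emph{without} the constraint \eqref{eq:N}, a bosonic hierarchy never improves on its lowest level, because the terms of highest degree in a sum of squares cannot cancel. This argument does not apply to \eqref{eq:sos}, where these terms can cancel against the multiplier $X$ and where the hierarchy does reach the exact energy. To our knowledge, it was not known whether a level independent of $N$ suffices for a given accuracy per particle, nor whether level two captures the energy of the dilute gas. Theorem \ref{thm:main} answers both questions in the negative.

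\smallskip

Spins and lattice fermions behave differently. There, every positive operator in a cube of side $\ell$ is the square of a polynomial of degree $O(\ell^d)$. The error per site at level $k$ is then $O(k^{-1/d})$, uniformly in the volume; see \cite{A,E}. Convergence rates for general spin Hamiltonians were obtained in \cite{ABRB,KLM}. For fermions, Hastings \cite{Ha} showed that level three reproduces second order perturbation theory, while level two does not. Nakata \cite{Na} proved that a fragment of level three has a thermodynamic limit for the electron gas and gives its leading correlation energy at high density. In commutative optimization, degrees that grow with the number of variables are needed to detect integrality \cite{G}, and the scale $\sqrt N$ is familiar from symmetric quadratic functions on the hypercube \cite{LPWY,KPW}.

\smallskip

Our theorems concern the conditions \eqref{eq:pos} and \eqref{eq:N}. They do not cover relaxations with a cutoff on the occupation numbers, or with equations of motion as in \cite{Han}. For two degrees of freedom, an example in which stationarity is not sufficient at level three was recently given in \cite{Ke}. We do not claim that the exponents $3$ and $13/6$ are optimal.

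\smallskip

The proof has four ingredients. After some preparation in Section \ref{sec:pseudo}, we construct in Section \ref{sec:hole} a pseudo-state of level two in which particles never meet and only a fraction $O(\rho^2)$ of them lies outside the condensate. It has the correlation hole of a hard-core gas, without the kinetic energy that such a hole costs in a true state.

In Section \ref{sec:ext} we show that any pseudo-state of level two in a finite cell can be raised to level $k$ with an arbitrarily small change of its energy. For this we add coherent states with a heavy-tailed amplitude. They hardly affect moments of degree at most four, but they dominate all higher moments. The tail can be cut off at a particle number of order $k$, and this is the origin of the exponent $1/2$. The estimates are postponed to Section \ref{sec:analysis}. The third step, also in Section \ref{sec:ext}, is to take a product over many cells and to restore \eqref{eq:N} exactly with one extra mode. A polynomial of degree $k$ can raise the total number of particles in the cells by only $O(k^2)$, so the extra mode is not exhausted as long as $k^2\ll N$.

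Finally, in Section \ref{sec:local} we use polynomials of degree $O(\sqrt N)$ to cut off the number of particles in a cell. Above the threshold, this makes the usual localization into Neumann boxes available to the hierarchy. The two theorems are deduced in Sections \ref{sec:proof} and \ref{sec:cont}.

\section{Pseudo-States}\label{sec:pseudo}

Let $\fh$ be a one-particle Hilbert space. A gauge invariant functional on $\cP_{2k}$ is described by operators $\gamma^{(j)}$ on the symmetric tensor products $\fh^{\otimes_sj}$, $0\le j\le k$, through
\begin{equation}\label{eq:rdm}
\omega\big(a^*(f_1)\cdots a^*(f_j)a(g_j)\cdots a(g_1)\big)=\big\langle g_1\otimes\dots\otimes g_j,\gamma^{(j)}f_1\otimes\dots\otimes f_j\big\rangle .
\end{equation}
Condition \eqref{eq:pos} implies $\gamma^{(j)}\ge0$. Condition \eqref{eq:N} is equivalent to
\begin{equation}\label{eq:contr}
\tr_j\gamma^{(j)}=(N-j+1)\,\gamma^{(j-1)},\qquad 1\le j\le k,
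\end{equation}
where $\tr_j$ is the partial trace over one particle. If $\fh$ is infinite dimensional, we require the $\gamma^{(j)}$ to be of trace class, we impose \eqref{eq:pos} for polynomials in finitely many $a(f),a^*(f)$, and we take \eqref{eq:contr} as the meaning of \eqref{eq:N}. For $\fh=L^2((\bR/L\bZ)^3)$ we define
\begin{equation}\label{eq:EkV}
E_k^V(N,L)=\inf\Big[\tr\big(-\Delta\gamma^{(1)}\big)+\frac12\tr\big(V(x_1-x_2)\gamma^{(2)}\big)\Big].
\end{equation}
The infimum is over pseudo-states of level $k$ with $N$ particles, and the traces are understood in the sense of non-negative quadratic forms.

\smallskip

We will use three simple facts. First, a gauge invariant functional satisfies
\begin{equation}\label{eq:cyc}
\omega(\cN X)=\omega(X\cN),
\end{equation}
and it is enough to check \eqref{eq:pos} for $A$ of definite charge. Second, pseudo-states form a convex set, so on $\Lambda_L$ we may average over translations. Third, a pseudo-state over a finite dimensional subspace $\fh_0\subset\fh$ defines a pseudo-state over $\fh$ with the same $\gamma^{(j)}$. Indeed, write $A=\sum_{\alpha,\beta}c^{*\alpha}A_{\alpha\beta}c^\beta$, where $c=(c_1,c_2,\dots)$ are orthonormal modes in $\fh_0^\perp$ and the $A_{\alpha\beta}$ are polynomials over $\fh_0$. Then $\omega(A^*A)=\sum_\alpha\alpha!\,\omega(A_{\alpha0}^*A_{\alpha0})\ge0$. The relations \eqref{eq:contr} are unaffected.

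\begin{lemma}\label{lm:PG}
Let $\fh=\bC^m$, $\gamma^{(0)}=1$ and $\gamma^{(1)},\gamma^{(2)}\ge0$. Suppose that the functional \eqref{eq:rdm} satisfies
\begin{equation}\label{eq:G}
\omega(X^*X)\ge|\omega(X)|^2\qquad\text{for all }X=\sum_{x,y}F(x,y)\,a_x^*a_y .
\end{equation}
Then $\omega$ is a pseudo-state of level two.
\end{lemma}

\begin{proof}
Let $A\in\cP_2$ have charge $s$. If $s<0$, then $A$ contains only annihilation operators, and $\omega(A^*A)\ge0$ because $\gamma^{(|s|)}\ge0$. If $s>0$, normal ordering writes $A^*A$ as a non-negative constant plus squares of the previous kind. If $s=0$, then $A=X+\lambda$ with $\lambda\in\bC$, and $\omega(A^*A)=\omega(X^*X)-|\omega(X)|^2+|\omega(X)+\lambda|^2$.
\end{proof}

Throughout, $(t)_j=t(t-1)\cdots(t-j+1)$. Recall that
\begin{equation}\label{eq:fall}
(\cN)_j=\sum_{x_1,\dots,x_j}(a_{x_1}\cdots a_{x_j})^*\,a_{x_1}\cdots a_{x_j}.
\end{equation}

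\section{A Correlation Hole at Level Two}\label{sec:hole}

The following pseudo-state has no double occupancy, and the density $\sigma$ of particles outside the constant mode is only cubic in the total density.

\begin{prop}\label{prop:hole}
Let $m\ge1$, $0<\nu\le1/40$ and $\sigma=36\nu^3$. There is a pseudo-state $\omega$ of level two over $\bC^m$ such that
\[
\omega(a_x^*a_y)=\nu+\sigma\delta_{xy},\qquad 0\le\omega(a_x^*a_y^*a_{y'}a_{x'})\le6\nu^2\,\mathbf 1_{x\ne y}\mathbf 1_{x'\ne y'} .
\]
\end{prop}

\begin{proof}
We define $\gamma^{(1)}\ge0$ by the first formula. With $g_0=2\nu^2$, $g_1=\nu^2$ and $g_2=2\nu^2-\sigma>0$, we define $\gamma^{(2)}$ by
\begin{equation}\label{eq:Gamma}
\begin{split}
\omega(a_x^*a_y^*a_{y'}a_{x'})=\mathbf 1_{x\ne y}\mathbf 1_{x'\ne y'}\Big[g_0&+g_1\big(\delta_{xx'}+\delta_{xy'}+\delta_{yx'}+\delta_{yy'}\big)\\
&+g_2\big(\delta_{xx'}\delta_{yy'}+\delta_{xy'}\delta_{yx'}\big)\Big].
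\end{split}
\end{equation}
These entries are at most $g_0+2g_1+g_2\le6\nu^2$. If $\psi(x,y)$ is symmetric and $\psi'=\mathbf 1_{x\ne y}\psi$, then
\[
\langle\psi,\gamma^{(2)}\psi\rangle=g_0\Big|\sum_{x,y}\psi'(x,y)\Big|^2+4g_1\sum_x\Big|\sum_y\psi'(x,y)\Big|^2+2g_2\|\psi'\|^2\ge0 .
\]
By Lemma \ref{lm:PG}, it remains to verify \eqref{eq:G}.

Given a matrix $F$, let $F'$ be its off-diagonal part and $F'^T$ the transpose of $F'$. Put
\[
f_x=F(x,x),\quad r_x=\sum_yF(x,y),\quad s_y=\sum_xF(x,y),\quad S=\sum_xr_x,\quad T=\sum_xf_x .
\]
We use Euclidean inner products for both vectors and matrices. We have $\omega(X)=\nu S+\sigma T$ and
\[
X^*X=\sum_{x,y,x',y'}\overline{F(x,y)}F(x',y')\big[a_y^*a_{x'}^*a_xa_{y'}+\delta_{xx'}a_y^*a_{y'}\big].
\]
Therefore
\[
\omega(X^*X)=g_0I_0+g_1I_1+g_2I_2+\nu\|r\|^2+\sigma\big(\|F'\|^2+\|f\|^2\big).
\]
Here $I_0,I_1,I_2$ are the sums of $\overline{F(x,y)}F(x',y')(1-\delta_{yx'})(1-\delta_{xy'})$ against the weights
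\[
1,\qquad \delta_{xy}+\delta_{x'y'}+\delta_{yy'}+\delta_{xx'},\qquad \delta_{xy}\delta_{x'y'}+\delta_{xx'}\delta_{yy'},
\]
respectively. Carrying out the sums gives
\[
\begin{split}
I_0&=|S|^2-2\re\langle s,r\rangle+\|f\|^2+\langle F',F'^T\rangle,\\
I_1&=2\re\big(\overline TS-\langle f,r+s-f\rangle\big)+\|s-f\|^2+\|r-f\|^2\\
&=2\re\overline TS+\|s-2f\|^2+\|r\|^2-4\re\langle f,r\rangle,\\
I_2&=|T|^2-\|f\|^2+\|F'\|^2 .
\end{split}
\]
We insert the values of $g_0,g_1,g_2,\sigma$ and complete the squares. The result is
\begin{equation}\label{eq:squares}
\begin{split}
\omega(X^*X)-|\omega(X)|^2={}&\nu^2|S|^2+2(\nu^2-\nu\sigma)\re\overline TS+(2\nu^2-\sigma-\sigma^2)|T|^2\\
&+\nu^2\|F'+F'^T\|^2+\nu^2\|s-2f-2r\|^2\\
&+\frac\nu2\|r-12\nu f\|^2+\Big(\frac\nu2-3\nu^2\Big)\|r\|^2 .
\end{split}
\end{equation}
For $\nu\le1/40$ we have $0\le\nu\sigma\le\nu^2$ and $\sigma+\sigma^2\le\nu^2$. The first line on the right is thus at least $\nu^2(|S|-|T|)^2$. The other terms are non-negative as well.
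\end{proof}

\section{Extension to High Levels}\label{sec:ext}

The next proposition raises the level in a single cell. For each fixed $k$, statements i) and ii) are essentially dual to the collapse observed in \cite{NGAPP}. The new information is iii), with a constant that does not depend on $k$. The proof is given in Section \ref{sec:analysis}.

\begin{prop}\label{prop:ext}
Let $\omega$ be a pseudo-state of level two over $\bC^m$, and let $\eps>0$. There is $M>0$ such that, for every $k\ge2$, there is a gauge invariant linear functional $\omega_k$ on all polynomials, with $\omega_k(1)=1$ and $\omega_k(X^*)=\overline{\omega_k(X)}$, that has the following properties.
\begin{enumerate}
\item[i)] $|\omega_k(X)-\omega(X)|\le\eps$ for all normally ordered monomials $X$ of degree at most four.
\item[ii)] $\omega_k(A^*A)>0$ for all non-zero $A\in\cP_k$.
\item[iii)] $|\omega_k(A^*A\,\cN)|\le Mk(j+1)\,\omega_k(A^*A)$ for all $0\le j\le k$ and $A\in\cP_j$.
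\end{enumerate}
\end{prop}

We now combine many cells and fix the number of particles. Auxiliary variables were used in a similar spirit in \cite{KOS} to satisfy a cardinality constraint on the hypercube. Let
\begin{equation}\label{eq:sum}
\fh=\fh_1\oplus\dots\oplus\fh_K\oplus\bC u,
\end{equation}
where each $\fh_i$ is a copy of $\bC^m$ and $\|u\|=1$. We call $b=a(u)$ the reservoir mode.

\begin{prop}\label{prop:glue}
Let $\omega$ be a pseudo-state of level two over $\bC^m$ with $\bar n=\omega(\cN)>0$, and let $\theta,\delta\in(0,1)$. There is $c>0$ such that, whenever
\[
K\bar n\le(1-\theta)N,\qquad 2\le k\le c\sqrt N,
\]
there is a pseudo-state $\Omega$ over \eqref{eq:sum}, of level $k$ and with $N$ particles, that has the following properties.
\begin{enumerate}
\item[i)] On each $\fh_i$, the values of $\Omega$ and $\omega$ on normally ordered monomials of degree at most four differ by at most $\delta$.
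\item[ii)] $\Omega$ vanishes on monomials that change the number of particles in one of the summands of \eqref{eq:sum}.
\item[iii)] $\Omega(b^*b)\le N-K\bar n+\delta N$ and $\Omega(b^*b^*bb)\le(N-K\bar n)^2+\delta N^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\omega_k$ be given by Prop. \ref{prop:ext}, with a small $\eps\le\delta$ that satisfies $(m+1)\eps\le\theta\bar n/2$. Put $\bar n_k=\omega_k(\cN)$, so that $|\bar n_k-\bar n|\le m\eps$. Constants in this proof do not depend on $k,K,N$.

\smallskip

\emph{Step 1: one cell.} We equip $\cP_k$ with the inner product $\langle A,B\rangle=\omega_k(A^*B)$. Let $Q_j$ be the orthogonal projection onto $\cP_j\ominus\cP_{j-1}$, with $\cP_{-1}=\{0\}$, and let $D=\sum_{j=0}^kjQ_j$. By \eqref{eq:cyc}, the formula $\langle A,\sn B\rangle=\omega_k(A^*B\cN)$ defines a self-adjoint operator $\sn$ on $\cP_k$.

If $B\in\cP_j$, then $B\cN\in\cP_{j+2}$. Hence $Q_i\sn Q_j=0$ for $|i-j|>2$. For $i,j\ge1$ with $|i-j|\le2$, Prop. \ref{prop:ext} iii) gives
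\[
\|Q_i\sn Q_j\|\le Mk\big(\max(i,j)+1\big)\le4Mk\min(i,j).
\]
It follows that $(1-Q_0)\sn(1-Q_0)\le20MkD$. Moreover, $Q_0\sn Q_0=\bar n_kQ_0$, and $\|\sn Q_0\|^2=\omega_k(\cN^2)\le C$ by Prop. \ref{prop:ext} i). The two off-diagonal blocks together are therefore bounded by $\eps Q_0+C\eps^{-1}D$. We obtain
\begin{equation}\label{eq:nD}
\sn\le\bar n_k+\eps+M'kD
\end{equation}
with a constant $M'$.

\smallskip

\emph{Step 2: many cells.} Let $\Omega'=\omega_k^{\otimes K}$ be the product functional over $\fh_1\oplus\dots\oplus\fh_K$, and let $\cN'$ be the number operator of this space. A polynomial $B$ of total degree at most $k$ is a vector in $\cP_k^{\otimes K}$, and
\[
\Omega'(B^*B)=\|B\|^2,\qquad \Omega'(B^*B\cN')=\sum_{i=1}^K\langle B,\sn_iB\rangle .
\]
Here the index $i$ indicates the tensor factor on which an operator acts. The vector $B$ is a sum of elements of spaces $\cP_{j_1}\otimes\dots\otimes\cP_{j_K}$ with $\sum_ij_i\le k$. It therefore lies in the spectral subspace $\sum_iD_i\le k$, and \eqref{eq:nD} yields
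\[
\Omega'(B^*B\cN')\le\big[K(\bar n_k+\eps)+M'k^2\big]\|B\|^2\le\big[(1-\theta/2)N+M'k^2\big]\|B\|^2 .
\]
Choose $c$ with $(M'+1)c^2\le\theta/2$, and write $\cR=N-\cN'$. Then
\begin{equation}\label{eq:R}
\Omega'(B^*B)\ge0,\qquad \Omega'\big(B^*B(\cR-k)\big)\ge0\qquad\text{if }\deg B\le k .
\end{equation}

\smallskip

\emph{Step 3: the reservoir.} For a polynomial $X$ over $\fh_1\oplus\dots\oplus\fh_K$, we define
\[
\Omega(Xb^{*i}b^j)=\delta_{ij}\,\Omega'\big(X(\cR)_j\big).
\]
Since $b^{*j}b^j=(b^*b)_j$, we have $\Omega(Xp(b^*b))=\Omega'(Xp(\cR))$ for every polynomial $p$. This implies \eqref{eq:N} for $\cN=\cN'+b^*b$. Gauge invariance, i) and ii) are immediate. Furthermore, $\Omega(b^*b)=N-K\bar n_k\ge0$ and
\[
\Omega(b^*b^*bb)\le\Omega'(\cR^2)\le(N-K\bar n_k)^2+CK .
\]
Since $K\le N/\bar n$ and $N\ge4/c^2$, we get iii) by choosing first $\eps$ and then $c$ small enough.

To prove positivity, we split $A\in\cP_k$ according to the change $s$ in the occupation of the reservoir. Different values of $s$ do not mix in $\Omega(A^*A)$. We may thus assume that
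\[
A=b_s\sum_iX_i(b^*b)^i,\qquad \deg X_i+2i\le k-|s|,
\]
where $b_s=b^{*s}$ for $s\ge0$ and $b_s=b^{|s|}$ for $s<0$. We have $b_s^*b_s=q(b^*b)$, where $q(t)$ is a product of $|s|$ factors $t+l$ with $|l|\le k$. Put $B=\sum_iX_i\cR^i$. By \eqref{eq:cyc},
\[
\Omega(A^*A)=\sum_{i,i'}\Omega'\big(X_i^*X_{i'}\cR^{i+i'}q(\cR)\big)=\Omega'\big(B^*B\,q(\cR)\big).
\]
The operator $q(\cR)$ is a combination of the powers $(\cR-k)^l$, $0\le l\le|s|$, with non-negative coefficients. Each power gives a non-negative contribution, by \eqref{eq:cyc} and by \eqref{eq:R} applied to $B(\cR-k)^{\lfloor l/2\rfloor}$. The degree of this polynomial is at most $k-|s|+l\le k$.
\end{proof}

\section{Localization Above the Threshold}\label{sec:local}

Let $B\subset\Lambda_L$ be a cube of side $\ell<L$, with $m=\ell^d$ sites. Let $H_B$ be the Neumann Hamiltonian, obtained by restricting both sums in \eqref{eq:H} to $B$. In this section we abbreviate $n=\sum_{x\in B}a_x^*a_x$.

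\begin{prop}\label{prop:local}
Let $\mu,P\in\bR$ be such that $X=H_B-\mu n+P\ge0$ on the Fock space over $\ell^2(B)$, and let $\eps>0$. There is $C>0$, independent of $N$ and $L$, such that the following holds for large $N$. Every pseudo-state $\Omega$ on $\Lambda_L$ with $N$ particles and level $k\ge C\sqrt N$ satisfies $\Omega(X)\ge-\eps$.
\end{prop}

It is classical that polynomials of degree $\sqrt N$ resolve distances of order one near an endpoint of $[0,N]$. We need a weighted version of this fact.

\begin{lemma}\label{lm:approx}
Let $f:[0,\infty)\to\bR$ be continuous with compact support, let $M\in\bN$ and let $\delta>0$. There is $C>0$ such that, for large $N$, some real polynomial $h$ of degree at most $C\sqrt N$ satisfies $|h(t)-f(t)|\le\delta(1+t)^{-M}$ on $[0,N]$.
\end{lemma}

\begin{proof}
For $\lambda>0$, let $l=\lceil\lambda\sqrt N\rceil$. With $t=N\sin^2\vartheta$ and $\vartheta\in[0,\pi/2]$, put
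\[
F_{\lambda,N}(t)=\frac{\sin^2l\vartheta}{l^2\sin^2\vartheta},\qquad F_\lambda(t)=\frac{\sin^2\lambda\sqrt t}{\lambda^2t}.
\]
The function $F_{\lambda,N}$ is a polynomial in $t$ of degree $l-1$. On $[0,N]$, both functions lie between $0$ and $\min(1,\lambda^{-2}t^{-1})$. Since $F_{\lambda,N}\to F_\lambda$ locally uniformly, it follows that $\sup_{[0,N]}|F_{\lambda,N}-F_\lambda|\to0$.

Choose $\lambda_0$ so small that $F_{\lambda_0}>0$ on the support of $f$. Let $g=f/F_{\lambda_0}^M$ there, and $g=0$ elsewhere. The functions $F_\lambda$ vanish at infinity. They separate points and have no common zero, since $F_\lambda(t)=1-\lambda^2t/3+O(\lambda^4)$ as $\lambda\to0$. By the Stone-Weierstrass theorem, for any $\delta'>0$ there is a polynomial $G$ in finitely many $F_\lambda$ with $\|G-g\|_\infty\le\delta'$. Let $G_N$ be the same polynomial in the $F_{\lambda,N}$, and let $h=F_{\lambda_0,N}^MG_N$. Then $\deg h\le C\sqrt N$ and, on $[0,N]$,
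\[
|h-f|\le F_{\lambda_0,N}^M|G_N-g|+\big|F_{\lambda_0,N}^M-F_{\lambda_0}^M\big||g|\le\big(C_{\lambda_0,M}\,\delta'+o(1)\big)(1+t)^{-M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Prop. \ref{prop:local}]
Let $\cS$ be the cone of finite sums of operators $A^*A$, where each $A$ is a polynomial in the modes of $B$ with a definite non-positive charge. We first claim that, for fixed $Y\in\cS$ and a polynomial $p$,
\begin{equation}\label{eq:Yp}
\Omega\big(Yp(n)\big)\ge0\qquad\text{if }p\ge0\text{ on }[0,N]\text{ and }k\ge\deg p+C_Y .
\end{equation}
By the Markov-Luk\'acs theorem \cite[Theorem 1.21.1]{Sz}, $p$ is a sum of terms $gq^2$ of degree at most $\deg p$, with $q$ real and $g\in\{1,t,N-t,t(N-t)\}$. The factor $q(n)$ can be absorbed into $A$. If $A$ has charge $-s\le0$, then
\[
A^*A\,n=sA^*A+\sum_{x\in B}(a_xA)^*a_xA\in\cS .
\]
Finally, \eqref{eq:N} gives $\Omega(A^*A(N-n))=\sum_{y\notin B}\Omega((a_yA)^*a_yA)\ge0$. This proves \eqref{eq:Yp}.

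Next, we derive two representations of $X$. The first is useful for large $n$. With $v(t)=\frac U2(t^2/m-t)-\mu t+P$, we have
\begin{equation}\label{eq:rep1}
X=Y_1+v(n),\qquad Y_1=\sum_{\langle x,y\rangle\subset B}(a_x-a_y)^*(a_x-a_y)+\frac U2\sum_{x\in B}\Big(a_x^*a_x-\frac nm\Big)^2\in\cS .
\end{equation}
Fix an integer $J\ge2$ such that $v\ge0$ on $[J-1,\infty)$. The second representation, useful for $n\le J$, is
\begin{equation}\label{eq:rep2}
X=Y_2+s(n)(J-n),\qquad Y_2\in\cS,\quad s(n)\in\cS,
\end{equation}
with a real polynomial $s$.

To prove \eqref{eq:rep2}, we use $X\ge0$ to write its restriction to the sector $n=j$ as $\sum_iA_{ji}^*|0\rangle\langle0|A_{ji}$. Here $|0\rangle$ is the vacuum, and the $A_{ji}$ are homogeneous polynomials of degree $j$ in the annihilation operators. With $q(t)=\prod_{l=1}^J(1-t/l)$, the operator
\[
Y_0=\sum_{j=0}^J\sum_iA_{ji}^*\,q(n)^2A_{ji}\in\cS
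\]
agrees with $X$ on all sectors $n\le J$. The normally ordered form of $X-Y_0$ is therefore a finite sum $\sum_{j>J}Z_j$ of symmetric $j$-body operators. By \eqref{eq:fall}, $Z_j+C_j(n)_j\in\cS$ if $C_j>0$ is large. Moreover,
\[
-(n)_j=(n)_{j-1}(J-n)+(j-1-J)(n)_{j-1},
\]
and the last term belongs to $\cS$ for $j>J$. Thus \eqref{eq:rep2} holds with $s(t)=\sum_{j>J}C_j(t)_{j-1}$. None of these objects depends on $N$.

We now interpolate between \eqref{eq:rep1} and \eqref{eq:rep2}. Let $0\le\chi\le1$ be continuous, equal to $1$ on $[0,J-1]$ and to $0$ on $[J,\infty)$. Let $M=\deg s+1$ and $0<\delta<1$. We apply Lemma \ref{lm:approx} to the square roots of $\chi(t)$ and of $\chi(t)(J-t)$, and square the results. This gives polynomials $p,p_1\ge0$ of degree at most $C_\delta\sqrt N$ with
\[
|p(t)-\chi(t)|+|p_1(t)-\chi(t)(J-t)|\le\delta(1+t)^{-M}\qquad\text{on }[0,N].
\]
In particular, $p_2=1+\delta-p\ge0$ on $[0,N]$. Multiplying \eqref{eq:rep2} by $p(n)$ and \eqref{eq:rep1} by $p_2(n)$, we get
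\[
(1+\delta)X=Y_2\,p(n)+s(n)\,p_1(n)+Y_1\,p_2(n)+g(n),
\]
where
\[
g(t)=s(t)\big[p(t)(J-t)-p_1(t)\big]+v(t)p_2(t).
\]
The first term of $g$ is bounded in modulus by $C\delta$ on $[0,N]$. The second is non-negative on $[J-1,N]$, and it is at least $-C\delta$ on $[0,J-1]$, where $p_2\le2\delta$. Hence $g+C\delta\ge0$ on $[0,N]$, with $C$ independent of $\delta$ and $N$. Four applications of \eqref{eq:Yp} give $(1+\delta)\Omega(X)\ge-C\delta$, provided $k\ge C'_\delta\sqrt N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section, $C$ depends only on $d,U,\rho$. For a cube $B\subset\bZ^d$ of side $\ell$, let
\[
H_B^D=2d\sum_{x\in B}a_x^*a_x-\sum_{\langle x,y\rangle\subset B}(a_x^*a_y+a_y^*a_x)+\frac U2\sum_{x\in B}a_x^*a_x^*a_xa_x
\]
be the Dirichlet Hamiltonian.

\begin{lemma}\label{lm:trial}
Let $0<\theta\le1/10$. Let $\omega$ be a pseudo-state of level two over $\ell^2(B)$ such that $\bar n=\omega(\cN)$ satisfies $|\bar n\ell^{-d}-\rho|\le\theta\rho$. There is $c>0$ such that, for large $N$,
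\[
L^{-d}E_k(N,L)\le\ell^{-d}\omega(H_B^D)+C\theta\qquad\text{for all }2\le k\le c\sqrt N .
\]
\end{lemma}

\begin{proof}
For large $L$, we can place $K=\lfloor(1-3\theta)L^d/\ell^d\rfloor$ disjoint copies of $B$ in $\Lambda_L$, and we have $(1-5\theta)N\le K\bar n\le(1-\theta)N$. Let $W$ be the set of the remaining sites, so that $|W|\ge3\theta L^d$, and let $u=|W|^{-1/2}\mathbf 1_W$. We take $\Omega$ from Prop. \ref{prop:glue}, with $\delta=\theta^2$, and regard it as a pseudo-state over $\ell^2(\Lambda_L)$.

Hopping terms between different summands of \eqref{eq:sum} do not contribute to $\Omega(H)$. The lattice Laplacian has norm at most $4d$. Therefore
\[
\Omega(H)\le K\big[\omega(H_B^D)+C\theta^2\ell^d\big]+4d\,\Omega(b^*b)+\frac U{2|W|}\Omega(b^*b^*bb).
\]
Since $\omega(H_B^D)\ge0$, $\Omega(b^*b)\le6\theta N$ and $\Omega(b^*b^*bb)\le26\theta^2N^2$, the claim follows.
\end{proof}

\emph{Part i).} Define $e_2(\rho)$ as the infimum of $\liminf E_2(N,L)/L^d$ over all sequences with $L\to\infty$ and $N/L^d\to\rho$. Given $\theta\le1/10$, we can find $\ell\ge1/\theta$, an integer $N_0$ with $|N_0\ell^{-d}-\rho|\le\theta\rho$, and a pseudo-state $\omega$ of level two on $\Lambda_\ell$ with $N_0$ particles and energy at most $(e_2(\rho)+\theta)\ell^d$. We may take $\omega$ translation invariant.

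We identify $\Lambda_\ell$ with a cube $B$. The operator $H_B^D$ differs from the periodic Hamiltonian by the terms $a_x^*a_y+a_y^*a_x$ of $d\ell^{d-1}$ bonds. Since $\gamma^{(1)}\ge0$, each of them has expectation at most $2N_0\ell^{-d}$. Hence $\omega(H_B^D)\le(e_2(\rho)+C\theta)\ell^d$. By Lemma \ref{lm:trial}, along any sequence and for large $N$,
\[
e_2(\rho)-\theta\le L^{-d}E_2(N,L)\le L^{-d}E_k(N,L)\le e_2(\rho)+C\theta
\]
for all $2\le k\le c\sqrt N$. As $\theta$ is arbitrary, this proves the existence of the limit and \eqref{eq:low}.

\smallskip

\emph{Part ii).} We use the standard division into Neumann cells, as in \cite{A,LY}. Let $m=\ell^d$, and let $E_B(j)$ be the lowest eigenvalue of $H_B$ with $j$ particles. By \eqref{eq:rep1} and by testing with the constant function,
\begin{equation}\label{eq:EB}
\frac U2\Big(\frac{j^2}m-j\Big)\le E_B(j)\le\frac{Uj^2}{2m}.
\end{equation}
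Let $f_\ell$ be the largest convex function on $[0,\infty)$ with $f_\ell(j)\le E_B(j)$ for all integers $j\ge0$. Let $t\mapsto\mu t-P$ be a supporting line of $f_\ell$ at $t=\rho m$. Then $H_B-\mu n+P\ge0$.

Let $\Omega$ be a translation invariant pseudo-state with $N$ particles and of level $k\ge C_{\ell,\eps}\sqrt N$. We place $\lfloor L/\ell\rfloor^d$ disjoint cubes in $\Lambda_L$ and drop all other terms of $H$, which are squares. Prop. \ref{prop:local} gives
\[
\Omega(H)\ge\lfloor L/\ell\rfloor^d\big(\mu mNL^{-d}-P-\eps\big).
\]
Consequently, for large $N$,
\begin{equation}\label{eq:lower}
L^{-d}E(N,L)\ge L^{-d}E_k(N,L)\ge m^{-1}f_\ell(\rho m)-2\eps .
\end{equation}

For the matching upper bound, note that $E_B$ grows superlinearly. There are thus integers $j_1,j_2$ and $\lambda\in[0,1]$ with
\[
\rho m=\lambda j_1+(1-\lambda)j_2,\qquad f_\ell(\rho m)=\lambda E_B(j_1)+(1-\lambda)E_B(j_2).
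\]
We take $K=\lfloor(1-\theta)L^d/m\rfloor$ disjoint cubes. We put the Neumann ground state with $j_1$ particles in $\lfloor\lambda K\rfloor$ of them, and the one with $j_2$ particles in the others. The remaining $\theta N+o(N)$ particles are spread as evenly as possible over the remaining sites, with definite occupation numbers. These sites contribute at most $C\theta L^d$ to the energy.

A bond $\langle x,y\rangle$ that does not lie inside a cube contributes the expectation of $a_x^*a_x+a_y^*a_y$. By \eqref{eq:EB}, $f_\ell(\rho m)\le Cm$, so the expectation of $\sum_x(a_x^*a_x)^2$ is at most $CL^d$. The cubes have at most $CL^d/\ell$ boundary sites in total. By Cauchy-Schwarz, these sites contribute at most $CL^d\ell^{-1/2}$ through such bonds. Letting $N\to\infty$ and then $\theta\to0$, we find
\[
\limsup L^{-d}E(N,L)\le m^{-1}f_\ell(\rho m)+C\ell^{-1/2}.
\]
Together with \eqref{eq:lower}, for $\ell$ large, this shows that $e(\rho)$ exists and proves \eqref{eq:high}. It also shows that $e(\rho)\ge f_\ell(\rho m)/m$ for every $\ell$.

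\smallskip

\emph{Part iii).} Choose $\nu\le\rho$ with $\nu+36\nu^3=\rho$, and let $\omega$ be the pseudo-state of Prop. \ref{prop:hole} on a cube of side $\ell$. It has density $\rho$ and no interaction energy, and
\[
\omega(H_B^D)=2d\sigma\ell^d+2d\nu\ell^{d-1}.
\]
Lemma \ref{lm:trial}, with $\theta\to0$ and $\ell\to\infty$, gives $e_2(\rho)\le2d\sigma\le72d\rho^3$.

For the lower bound on $e(\rho)$, let $\psi$ be a function on $B\times B$. Joining $y$ to $x$ by a path of length at most $d\ell$, we get
\[
|\psi(x,y)|^2\le2|\psi(x,x)|^2+2d\ell\sum_{\langle z,z'\rangle\subset B}|\psi(x,z)-\psi(x,z')|^2 .
\]
Summation over $x$ and $y$ shows that the two-body Neumann operator $h_{12}=-\Delta_1-\Delta_2+U\delta_{x_1x_2}$ is bounded below by $\kappa=c_1\ell^{-d-1}$, where $c_1>0$ depends on $d$ and $U$. For $j\ge2$ particles, $H_B\ge(j-1)^{-1}\sum_{i<i'}h_{ii'}\ge\kappa j/2$. It follows that $f_\ell(t)\ge\kappa(t-1)/2$. With $\ell=\lceil(2/\rho)^{1/d}\rceil$ we obtain $e(\rho)\ge\kappa\rho/4\ge c_0\rho^{2+1/d}$. \qed

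\smallskip

It remains to check the example mentioned after Theorem \ref{thm:main}. It rests on the integrality obstruction found by Schm\"udgen \cite{S}. By Lemma \ref{lm:PG}, the values $\omega(a^*a)=3/2$ and $\omega(a^*a^*aa)=3/4$ define a pseudo-state of level two on a single site. Lemma \ref{lm:trial} with $\ell=1$ gives $e_2(3/2)\le3d+3U/8$. On the other hand, $j(j-1)\ge2j-2$ for all integers $j$, so $e(3/2)\ge U/2$.

\section{Proof of Theorem \ref{thm:cont}}\label{sec:cont}

Let $V$ be supported in the ball of radius $R_0$. In this section, $C$ depends only on $V$. We set $R=\rho^{-1/6}$ and $\ell=\lceil1/\rho\rceil$, and we take $\rho$ so small that $R>2R_0+4$. We will apply Prop. \ref{prop:hole} to smoothed indicator functions of blocks of side $R$.

Let $s:\bR\to\bR$ be equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and affine on $[-1,0]$ and on $[0,1]$, with $s(0)=(1+\sqrt2)/2$. This value is chosen so that $\int s(1-s)=0$. As a consequence, the functions
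\[
\chi_j(t)=s(t-jR)-s(t-(j+1)R),\qquad j\in\bZ,
\]
are orthogonal, and $\|\chi_j\|_2^2=R$. For $i\in\{0,\dots,\ell-1\}^3$, put
\[
u_i(x)=R^{-3/2}\chi_{i_1}(x_1)\chi_{i_2}(x_2)\chi_{i_3}(x_3).
\]
These $\ell^3$ functions are orthonormal and supported in the cell $[-1,\ell R+1]^3$. Since sums of consecutive $\chi_j$ telescope,
\begin{equation}\label{eq:grad}
\|\nabla u_i\|_2^2\le\frac CR,\qquad \Big\|\nabla\sum_iu_i\Big\|_2^2\le\frac{C\ell^2}R .
\end{equation}

Let $\omega$ be the pseudo-state of Prop. \ref{prop:hole} over the span of the $u_i$, with $\nu$ determined by
\[
\bar n=(\nu+36\nu^3)\ell^3=\rho(\ell+1)^3R^3 .
\]
Then $\nu\le8\rho R^3=8\rho^{1/2}$, which is at most $1/40$ for small $\rho$. By \eqref{eq:grad}, the kinetic energy of $\omega$ is at most $C(\nu^3\ell^3+\nu\ell^2)/R$. Its pair density is
\[
\rho_2(x,y)=\sum_{i,j,i',j'}u_i(x)u_j(y)u_{i'}(x)u_{j'}(y)\,\omega(a_i^*a_j^*a_{j'}a_{i'}).
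\]
At most eight of the $u_i$ are non-zero at any point, so $\rho_2\le C\nu^2R^{-6}$. Suppose that $|x-y|\le R_0$ and that all coordinates of $x$ have distance more than $R_0+1$ from $R\bZ$. Then at most one of the $u_i$ is non-zero on $\{x,y\}$, and hence $\rho_2(x,y)=0$. The remaining points $x$ of the cell have volume at most $C\ell^3R^2$. The interaction energy is therefore at most $C\nu^2\ell^3R^{-4}$. The total energy $\mathcal E$ of $\omega$ satisfies
\begin{equation}\label{eq:cell}
\frac{\mathcal E}{(\ell R)^3}\le C\Big(\rho^3R^5+\frac\rho{\ell R}+\frac{\rho^2}R\Big)\le C\rho^{13/6}.
\end{equation}

Now let $\theta=\rho$ and $K=\lfloor(1-3\theta)L^3(\ell+1)^{-3}R^{-3}\rfloor$. For large $L$, the box $[R,(1-2\theta)L]\times[R,L-R]^2$ contains $K$ translates of the cell by vectors in $(\ell+1)R\,\bZ^3$. Moreover, $(1-4\theta)N\le K\bar n\le(1-\theta)N$. As reservoir mode $u$ we take the normalized half wave of a sine in the slab $(1-3\theta/2)L\le x_1\le(1-\theta/2)L$. It satisfies
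\[
\|\nabla u\|_2^2=\pi^2(\theta L)^{-2},\qquad \|u\|_\infty^2=2(\theta L^3)^{-1}.
\]
The $K$ cells and the slab are at mutual distances larger than $R_0$, so the energy of a pseudo-state over these modes is the sum of $K+1$ separate contributions.

We apply Prop. \ref{prop:glue} with $\delta\le\theta^2$ so small that the energy of each cell changes by at most $\rho^3$. By \eqref{eq:cell}, the cells contribute at most $C\rho^{13/6}L^3$. The reservoir contributes at most
\[
2N\|\nabla u\|_2^2+\frac{17}2\|V\|_1\|u\|_\infty^2\theta^2N^2\le C\rho^3L^3
\]
for large $N$. This proves \eqref{eq:cont}. \qed

\section{Analysis of $\omega_k$}\label{sec:analysis}

Here we prove Prop. \ref{prop:ext}. The amplitude of the added coherent states will be distributed according to the weight
\[
w_k(r)=(1+r^2)^{-3}e^{-r^2/k},\qquad r\in\bR .
\]
Its moments up to order four are bounded uniformly in $k$.

\subsection{Polynomial Inequalities}

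Slowly decaying weights control the Taylor coefficients of polynomials uniformly in the degree. This is the mechanism behind Krein's criterion for indeterminate moment problems \cite{Ak}. The first part of the next lemma shows that the Gaussian factor in $w_k$ does not destroy this property up to degree $k$. The second part shows what the Gaussian factor gains. We write $\|p\|_k^2=\int|p|^2w_k\,dr$.

\begin{lemma}\label{lm:poly}
Let $k\ge2$, and let $p(r)=\sum_jp_jr^j$ be a complex polynomial.
\begin{enumerate}
\item[i)] If $\deg p\le k$, then $|p_j|\le(C/j)^j\|p\|_k$ for all $j\ge1$, with an absolute constant $C$.
\item[ii)] If $\deg p\le j$, then $\|rp\|_k^2\le2k(j+1)\|p\|_k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $Q(z)=(1-iz)^3(1-iz/k)^{4k}$. We first show that
\begin{equation}\label{eq:pQ}
\int_\bR|p/Q|^2\,dr\le C\|p\|_k^2 .
\end{equation}
For $|r|\le k$ we have $\log(1+r^2/k^2)\ge r^2/(2k^2)$, and hence $|Q(r)|^{-2}\le w_k(r)$. For $|r|\ge k$, we expand $p$ in the Legendre polynomials $P_i(r/k)$, $0\le i\le k$. Using $|P_i(t)|\le(2|t|)^i$ for $|t|\ge1$ and Cauchy-Schwarz, we get
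\[
|p(r)|^2\le\frac{(k+1)^2}{2k}\Big(\frac{2|r|}k\Big)^{2k}\int_{-k}^k|p|^2\,dt\le2k\Big(\frac{2|r|}k\Big)^{2k}(1+k^2)^3e^k\|p\|_k^2 .
\]
In the same region, $|Q(r)|^2\ge(1+k^2)^3(2|r|/k)^{4k}$. The contribution of $|r|\ge k$ to \eqref{eq:pQ} is thus at most $4k^2(2k-1)^{-1}(e/4)^k\|p\|_k^2$, and \eqref{eq:pQ} follows.

The function $p/Q$ is holomorphic on the closed upper half plane and decays at infinity. Cauchy's formula and \eqref{eq:pQ} give
\[
|p(z)|\le C\,|\im z|^{-1/2}(1+|z|)^3e^{4|z|}\,\|p\|_k
\]
for $\im z>0$. The same bound holds for $\im z<0$, as one sees by considering $\overline{p(\bar z)}$. The singularity is integrable on the circle $|z|=j$, and Cauchy's formula for $p_j$ on this circle proves i).

ii) For a Gaussian weight $e^{-\beta r^2}$, multiplication by $r$ is $(2\beta)^{-1/2}$ times the sum of the raising and the lowering operator of the Hermite basis. Hence
\[
\int r^2|p|^2e^{-\beta r^2}dr\le\frac{2(j+1)}\beta\int|p|^2e^{-\beta r^2}dr .
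\]
The weight $w_k(r)=\frac12\int_0^\infty t^2e^{-t}e^{-(t+1/k)r^2}dt$ is a mixture of Gaussians with $\beta\ge1/k$.
\end{proof}

Let $\mathbb S$ be the unit sphere of $\bC^m$, with the uniform probability measure $d\zeta$. For a normally ordered polynomial $A$, let $A(z)$ be its symbol, obtained by substituting $z_x,\bar z_x$ for $a_x,a_x^*$. Let $\Pi$ be the projection onto the sectors $\cN\le2$ of the Fock space over $\bC^m$.

\begin{lemma}\label{lm:symbol}
If the symbol of $A$ is homogeneous of degree $j\ge1$, then
\[
\|A\Pi\|\le C^j\sqrt{j!}\,\|A(\cdot)\|_{L^2(\mathbb S)},
\]
where $C$ depends only on $m$.
\end{lemma}

\begin{proof}
On the range of $\Pi$, a monomial of degree $j$ has norm at most $\sqrt{(j+2)!/2}\le2^j\sqrt{j!}$. It therefore suffices to bound the sum of the moduli of the coefficients of $A(z)$ by $C^j\|A(\cdot)\|_{L^2(\mathbb S)}$.

By homogeneity, the $L^2$-norm of the symbol on the cube $[-1,1]^{2m}\subset\bC^m$ is at most $C^j\|A(\cdot)\|_{L^2(\mathbb S)}$. On this cube, we expand the symbol in products of normalized Legendre polynomials in the variables $\re z_x,\im z_x$. At most $(j+1)^{2m}$ products occur, each of total degree at most $j$. By the three-term recursion, the moduli of the coefficients of each product add up to at most $C^j$. Passing to the variables $z_x,\bar z_x$ does not increase this sum.
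\end{proof}

\subsection{Proof of Proposition \ref{prop:ext}}

Let $W(z)$ be the Weyl operator with $W(z)^*a_xW(z)=a_x+z_x$, and let $|z\rangle=W(z)|0\rangle$ be the coherent state. As in \cite{NGAPP}, we use the inequality
\begin{equation}\label{eq:coh}
\langle z|A^*A|z\rangle\ge|\langle z|A|z\rangle|^2=|A(z)|^2 .
\end{equation}
It shows that a Gaussian average of coherent states is strictly positive on non-zero squares. After mixing $\omega$ with a small multiple of this state, we may assume that $\omega(A^*A)>0$ for all non-zero $A\in\cP_2$. From now on, $C$ depends only on $m$ and on this $\omega$.

\smallskip

\emph{Definition of $\omega_k$.} Let $\tau=\tau_0\oplus\tau_1\oplus\tau_2$ be the self-adjoint operator on the range of $\Pi$ with
\[
\tau_2=\tfrac12\gamma^{(2)},\qquad \tau_1=\gamma^{(1)}-\tr_2\gamma^{(2)},\qquad \tau_0=1-\tr\tau_1-\tr\tau_2 .
\]
It need not be positive. The functional $\omega_0(X)=\tr(\tau X)$ is gauge invariant and agrees with $\omega$ on $\cP_4$. For all polynomials $A,B$, it satisfies
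\begin{equation}\label{eq:om0}
|\omega_0(A^*B)|+|\omega_0(A^*B\cN)|\le C\|A\Pi\|\,\|B\Pi\| .
\end{equation}
For parameters $0<\eta\le1$ and $y\ge1$, we define
\[
\phi_k(X)=\frac\eta{y^4}\int_\bR dr\,w_k(r)\int_{\mathbb S}d\zeta\,\langle yr\zeta|X|yr\zeta\rangle,\qquad \omega_k=\frac{\omega_0+\phi_k}{1+\phi_k(1)} .
\]
The functional $\phi_k$ is positive and gauge invariant.

If $X$ is a normally ordered monomial of degree at most four, then $|X(yr\zeta)|\le y^4(1+r^2)^2$, and hence $|\phi_k(X)|\le\pi\eta$. We can therefore fix $\eta$ so small that i) holds for all $y\ge1$ and all $k$.

\smallskip

\emph{Proof of ii).} Write $A\in\cP_k$ as $A=\sum_{j=0}^kA_j$, where $A_j$ is normally ordered and its symbol is homogeneous of degree $j$. Put $A'=A_0+A_1+A_2$, $A''=A-A'$ and
\[
\alpha^2=\omega(A'^*A'),\qquad \beta^2=\phi_k(A^*A).
\]
Since $\cP_2$ is finite dimensional, $\|A'\Pi\|\le C\alpha$. To bound $A''$, we apply Lemma \ref{lm:poly} i) to $r\mapsto A(yr\zeta)=\sum_jy^jA_j(\zeta)r^j$ and integrate the squared inequality over $\zeta$. With \eqref{eq:coh}, this gives
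\[
y^j\|A_j(\cdot)\|_{L^2(\mathbb S)}\le(C/j)^j\,\eta^{-1/2}y^2\beta,\qquad j\ge1 .
\]
By Lemma \ref{lm:symbol},
\begin{equation}\label{eq:tail}
\|A''\Pi\|\le\frac\beta{y\sqrt\eta}\sum_{j\ge3}\frac{C^j\sqrt{j!}}{j^j}\le\frac{C\beta}{y\sqrt\eta}.
\end{equation}
The constant does not depend on $k$. Since $\omega_0(A'^*A')=\alpha^2$, the bounds \eqref{eq:om0} and \eqref{eq:tail} imply
\[
\omega_0(A^*A)\ge\alpha^2-\frac{C\alpha\beta}{y\sqrt\eta}-\frac{C\beta^2}{y^2\eta}.
\]
We now fix $y$, independently of $k$, so large that the right side is at least $(\alpha^2-\beta^2)/2$. Then
\begin{equation}\label{eq:coer}
\omega_k(A^*A)\ge\frac{\alpha^2+\beta^2}{2(1+\pi)} .
\end{equation}
If $A\ne0$, then $\beta>0$ by \eqref{eq:coh}. This proves ii).

\smallskip

\emph{Proof of iii).} Let $A\in\cP_j$ with $j\le k$. By \eqref{eq:om0} and \eqref{eq:tail}, we have $|\omega_0(A^*A\cN)|\le C(\alpha^2+\beta^2)$.

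The vector $\Phi(z)=W(z)^*A|z\rangle$ contains at most $j$ particles. Therefore
\[
\langle z|A^*\cN A|z\rangle=\sum_x\|(a_x+z_x)\Phi(z)\|^2\le2\big(j+|z|^2\big)\|\Phi(z)\|^2 .
\]
For fixed $\zeta$, the components of $\Phi(yr\zeta)$ are polynomials in $r$ of degree at most $j$. Since $\|\Phi(z)\|^2=\langle z|A^*A|z\rangle$, Lemma \ref{lm:poly} ii) yields
\[
\phi_k(A^*\cN A)\le\big(2j+4y^2k(j+1)\big)\beta^2 .
\]
Finally, write $A=\sum_{|s|\le j}A^{(s)}$, where $A^{(s)}$ has charge $s$. Then $A^{(s)}\cN=(\cN-s)A^{(s)}$, and gauge invariance gives
\[
\big|\phi_k(A^*A\cN)-\phi_k(A^*\cN A)\big|=\Big|\sum_ss\,\phi_k\big(A^{(s)*}A^{(s)}\big)\Big|\le j\beta^2 .
\]
Altogether, $|\omega_k(A^*A\cN)|\le Cy^2k(j+1)(\alpha^2+\beta^2)$. In view of \eqref{eq:coer}, this proves iii). \qed

\end{document}
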